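\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\UT}{UT}

\title[Probability gaps for the 2-Engel and metabelian laws]{A short proof of the probability gaps\\ for the $2$-Engel and metabelian laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delizia, Jezernik, Moravec and Nicotera proved that a finite group which satisfies the $2$-Engel or the metabelian law with probability close enough to $1$ satisfies it identically. Their proof uses the classification of finite simple groups and gives no explicit constant. We give an elementary proof of about two pages, with explicit constants. In a separate section we show that the optimal constants are $13/16$ and $101/128$, respectively.
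\end{abstract}

\maketitle

\section{Introduction}

For a word $w$ and a finite group $G$, let $\PP(w=1)$ be the probability that $w$ evaluates to $1$ at independent uniformly random elements of $G$. Gustafson \cite{Gus} showed that $\PP([x,y]=1)\le 5/8$ unless $G$ is abelian. For the question of which other words have such a gap, see \cite{ABGK}.

\subsection*{What was known}
Delizia, Jezernik, Moravec and Nicotera \cite[Main Theorem]{DJMN} proved the following. If $w$ is the $2$-Engel word $[x,y,y]$ or the metabelian word $[[x,y],[z,t]]$, then there is a constant $\delta<1$ such that $\PP(w=1)\le\delta$ in every finite group in which $w$ is not an identity.

We know of no proof other than theirs. For nonsolvable groups it uses theorems of Larsen and Shalev \cite{LS} and of Bors \cite{Bors}, which depend on the classification of finite simple groups, together with a study of coset identities in $\mathrm{PSL}_2(q)$. For solvable groups it passes to a minimal counterexample and treats several cases, according to the action on the verbal subgroup. It gives no numerical value of $\delta$ valid for all finite groups. For solvable groups, the arXiv version states the values $3/4$ for the $2$-Engel word and $29/32$ for the metabelian word.

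\subsection*{What is new}
We give a short, self-contained proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group.
\begin{enumerate}
\item If $G$ is not metabelian, then $\PP([[x,y],[z,t]]=1)\le 101/128$.
\item If $G$ is not $2$-Engel, then $\PP([x,y,y]=1)\le 23/24$.
\end{enumerate}
\end{theorem}

The whole proof is in Sections \ref{sec:met} and \ref{sec:engel}. It treats all finite groups at once, with no simple groups, no induction and no division into cases. Part (1) is one computation with a permutation character. Part (2) uses only the union bound and Lagrange's theorem.

Section \ref{sec:sharp} is a complement and is not needed for Theorem \ref{thm:main}. It determines the optimal constants.

\begin{theorem}\label{thm:sharp}
The constant $101/128$ is attained by a group of order $2^9$. The constant $23/24$ can be replaced by $13/16$, which is attained by the unitriangular group $\UT_4(\FF_2)$.
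\end{theorem}

In particular, the value $3/4$ quoted above should be $13/16$. The argument for $3/4$ diagonalises a quadratic form, which is not always possible in characteristic $2$. This affects only the value of the constant.

\subsection*{Sources of the ideas}
Lemma \ref{lem:comm} adapts the classical character-degree bound for the commuting probability (the case $H=1$; see \cite{Rus}) to subgroups that need not be normal, using Frobenius's formula for commutators. Intersecting a few translates of a large solution set, as we do in Section \ref{sec:engel}, is an old device, developed systematically by Jaber and Wagner \cite{JW}.

\subsection*{Conventions}
Throughout, $G$ is a finite group. We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. The normal closure of $y$ is $\langle y^G\rangle$. For $X\subseteq G$ put $\mu(X)=|X|/|G|$. We use two obvious facts. First, if $\mu(X)>1-\eta$, then $\mu(X\cap gX)>1-2\eta$ for all $g\in G$. Second, if $X$ is closed under multiplication and $\mu(X)>1/2$, then $X=G$.

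\section{The metabelian law}\label{sec:met}

A random commutator has a definite chance of avoiding any given proper subgroup of $G'$.

\begin{lemma}\label{lem:comm}
If $H$ is a subgroup of index $m$ in $G'$, then
\[
\PP([x,y]\notin H)\ge \frac34\Bigl(1-\frac1m\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be an irreducible complex representation of $G$, with character $\chi$. By Schur's lemma, $\EE_y\,\rho(x^y)$ is the scalar $\chi(x)/\chi(1)$. Multiplying by $\rho(x^{-1})$, taking traces and averaging over $x$ gives Frobenius's formula
\[
\EE\,\chi([x,y])=\frac{\EE\,|\chi(x)|^2}{\chi(1)}=\frac1{\chi(1)}.
\]

Let $n=|G:H|$, and let $\pi=\sum_\chi a_\chi\chi$ be the permutation character of $G$ on the cosets of $H$. The $|G:G'|=n/m$ linear characters of $G$ are trivial on $H$, so each has $a_\chi=1$ by Frobenius reciprocity. Hence $\sum_{\chi(1)\ge2}a_\chi\chi(1)=n-n/m$. The distribution of $[x,y]$ is invariant under conjugation, so $[x,y]$ fixes each of the $n$ cosets with the same probability. Therefore
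\[
n\,\PP([x,y]\in H)=\EE\,\pi([x,y])=\sum_\chi\frac{a_\chi\chi(1)}{\chi(1)^2}
\le \frac nm+\frac14\Bigl(n-\frac nm\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Since $G'$ is nonabelian, $G'/Z(G')$ is not cyclic, so it has order at least $4$. By Lemma \ref{lem:comm}, the element $c=[z,t]$ lies outside $Z(G')$ with probability at least $9/16$. For each such $c$, the centraliser $C_{G'}(c)$ is a proper subgroup of $G'$. By Lemma \ref{lem:comm} again, $[x,y]$ lies outside it with probability at least $3/8$. Hence
\[
\PP([[x,y],[z,t]]\ne1)\ge\frac9{16}\cdot\frac38=\frac{27}{128}.\qedhere
\]
\end{proof}

\section{The $2$-Engel law}\label{sec:engel}

Put $\eps=\PP([x,y,y]\ne1)$. For fixed $y\in G$ and random $x$, put
\[
\ell(y)=\PP_x([x,y,y]\ne1),\qquad r(y)=\PP_x([y,x,x]\ne1).
\]
Both functions have mean $\eps$. Let $L=\{y\in G:\ell(y)=0\}$, so that $G$ is $2$-Engel if and only if $L=G$. Since $[x,y]=(y^x)^{-1}y$, we have $[x,y,y]=1$ if and only if $y$ commutes with $y^x$. Thus $y\in L$ if and only if $\langle y^G\rangle$ is abelian.

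The key point is that membership of $L$ can be tested with three random instances of the law.

\begin{lemma}\label{lem:test}
If $y\notin L$, then $2r(y)+\ell(y)\ge1$. Consequently $\mu(L)\ge1-3\eps$.
\end{lemma}

\begin{proof}
Choose a conjugate $a=y^g$ that does not commute with $y$. For random $x$, the conditions
\[
\text{(i) } [y,x,x]=1,\qquad \text{(ii) } [y,ax,ax]=1,\qquad \text{(iii) } [gx,y,y]=1
\]
fail with probabilities $r(y)$, $r(y)$ and $\ell(y)$. So it suffices to show that no $x$ satisfies all three. Suppose that $x$ does.

Condition (i) says that $y^{-1}y^x=x(y^{-1}y^x)x^{-1}$, that is,
\begin{equation}\label{eq:reflect}
y^x=y\,(xyx^{-1})^{-1}\,y.
\end{equation}
By (ii), the same equation holds with $ax$ in place of $x$. By (iii), $y$ commutes with $y^{gx}=a^x$, so $xyx^{-1}$ commutes with $a$. Hence the right side of \eqref{eq:reflect} is unchanged when $x$ is replaced by $ax$. Thus $y^{ax}=y^x$, so $y^a=y$, a contradiction.

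Averaging the inequality over $y$ gives $3\eps\ge1-\mu(L)$.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $\rho$ be a homomorphism from $G$ to the group of units of a ring, and let $S=\{x\in G:(\rho(x)-1)^2=0\}$. If $\mu(S)>7/8$, then $S=G$.
\end{lemma}

\begin{proof}
Write $\bar x=\rho(x)-1$. We have $x\in S$ if and only if $\rho(x)+\rho(x)^{-1}=2$, and in that case $\rho(x)^{-1}=1-\bar x$. For $s,x\in S$,
\[
\rho(sx)+\rho(sx)^{-1}=(1+\bar s)(1+\bar x)+(1-\bar x)(1-\bar s)=2+\bar s\bar x+\bar x\bar s .
\]
Fix $s\in S$ and put $K=\{x\in G:\bar s\bar x+\bar x\bar s=0\}$. We have shown that
\begin{equation}\label{eq:S}
\text{for } x\in S:\qquad sx\in S\iff x\in K.
\end{equation}
In particular $K\supseteq S\cap s^{-1}S$, so $\mu(K)>3/4$.

If $x,y\in K$, then $\bar s$ anticommutes with $\bar x$ and $\bar y$, and so commutes with $\bar x\bar y$. Since $\overline{xy}=\bar x+\bar y+\bar x\bar y$, it follows that
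\begin{equation}\label{eq:K}
\text{for } x,y\in K:\qquad xy\in K\iff 2\bar s\bar x\bar y=0.
\end{equation}
For fixed $x\in K$, the set $\{y\in G:2\bar s\bar x\bar y=0\}$ is a subgroup, namely the stabiliser of $2\bar s\bar x$ under right multiplication. By \eqref{eq:K} it contains $K\cap x^{-1}K$, which is more than half of $G$, so it equals $G$.

Now \eqref{eq:K} shows that $K$ is closed under multiplication, so $K=G$. As $s\in S$ was arbitrary, \eqref{eq:S} shows that $S$ is closed under multiplication, so $S=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $\eps<1/24$. Then $\mu(L)>7/8$ by Lemma \ref{lem:test}. Let $u\in L$. Conjugation on the abelian group $A=\langle u^G\rangle$ gives a homomorphism $\rho$ from $G$ to the units of the ring $\End(A)$, with endomorphisms acting on the right. Here $(\rho(y)-1)^2$ is the map $a\mapsto[a,y,y]$. It is zero for all $y\in L$, and hence for all $y\in G$ by Lemma \ref{lem:ring}.

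Thus $[u,y,y]=1$ for all $u\in L$ and $y\in G$. Also $[y,u,u]=1$, by the definition of $L$. So $\ell(y)<1/8$ and $r(y)<1/8$ for \emph{every} $y\in G$. By Lemma \ref{lem:test}, $L=G$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and so of the Main Theorem of \cite{DJMN}.

\section{Complement: the optimal constants}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}.

\subsection*{The examples}
For an upper unitriangular matrix $x$ over $\FF_2$, let $x_i$ be its $(i,i+1)$ entry. We use the identity $[x,y]=1+x^{-1}y^{-1}(xy-yx)$. It shows that the first superdiagonal of $[x,y]$ is zero, and that its $(i,i+2)$ entry is $c_i=x_iy_{i+1}+x_{i+1}y_i$.

In $\UT_4(\FF_2)$, the only off-diagonal entry of $[x,y,y]$ that can be nonzero is the corner entry
\[
c_1y_3+y_1c_2=y_2(x_1y_3+x_3y_1).
\]
It is nonzero with probability $\frac12\cdot\frac38$. So $\PP([x,y,y]=1)=13/16$.

Next let $G$ be the subgroup of $\UT_5(\FF_2)$ defined by $x_2=x_3$, which has order $2^9$. Let $d_i$ be the $(i,i+2)$ entry of $[z,t]$. Then $[[x,y],[z,t]]\ne1$ if and only if $c_1d_3+d_1c_3\ne0$. This says that $(c_1,c_3)$ and $(d_1,d_3)$ are distinct nonzero vectors. The vector
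\[
(c_1,c_3)=x_2(y_1,y_4)+y_2(x_1,x_4)
\]
is zero if $x_2=y_2=0$, and is otherwise uniform in $\FF_2^2$. So it takes each nonzero value with probability $3/16$. The metabelian law therefore fails with probability $6\cdot(3/16)^2=27/128$.

\subsection*{The bound $13/16$}
We keep the notation of Section \ref{sec:engel}. We use one classical theorem, due to Levi \cite{Levi} (see also \cite[III.6]{Hup}): \emph{a $2$-Engel group is nilpotent, and it has class at most $2$ if it has no element of order $3$.}

Suppose that $G$ has least order among the groups with $0<\eps<3/16$. Passing to a quotient does not increase $\eps$, so all proper quotients of $G$ are $2$-Engel. Hence the normal subgroup $V\ne1$ generated by all values $[x,y,y]$ is contained in every nontrivial normal subgroup.

\smallskip
\emph{Step 1: $V$ is central of prime order.}
If $1\ne u\in L$, then $\langle u^G\rangle$ is abelian and contains $V$. So $L\subseteq C:=C_G(V)$. By Lemma \ref{lem:test}, $\mu(L)>7/16$. Hence $|G:C|\le2$ and $G'\le C$.

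Suppose that $C\ne G$. Then the normal subgroup $V\cap Z(G)$ does not contain $V$, so it is trivial. Let $y\notin C$. As $G=C\langle y\rangle$, we have $C_V(y)=V\cap Z(G)=1$. So if we fix $1\ne v\in V$, then $[v,y,y]\ne1$. Since $G'$ centralises $V$, the rule $[ab,y]=[a,y]^b[b,y]$ gives
\[
[xv,y,y]=[x,y,y]\,[v,y,y]\qquad(x\in G).
\]
Thus $[x,y,y]$ and $[xv,y,y]$ are never both trivial. So $\ell(y)\ge1/2$ for all $y\notin C$, and $\eps\ge1/4$, a contradiction. Hence $V$ is central, and its minimality forces it to have prime order $p$.

\smallskip
\emph{Step 2: $p=2$.}
Suppose that $p$ is odd. We show that $\ell(y)\ge2/3$ for all $y\notin L$, and that $\mu(L)\le2/3$. This gives the contradiction $\eps\ge2/9>3/16$.

Let $y\notin L$. The group $N=\langle y^G\rangle$ is abelian modulo the central subgroup $V$, so $n\mapsto[n,y]$ is a homomorphism $N\to V$ that is trivial on $V$. Equation \eqref{eq:reflect} in $G/V$ gives $y^zy^{z^{-1}}\equiv y^2 \pmod V$ for all $z\in G$. Conjugate this by $x$ and apply the homomorphism. With $f(x)=[y^x,y]$ we obtain
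\[
f(zx)\,f(z^{-1}x)=f(x)^2\qquad(x,z\in G).
\]
In particular $f(z^{-1})=f(z)^{-1}$. Choose $x$ with $c=f(x)\ne1$. The permutation $zx\mapsto z^{-1}x$ of $G$ maps $\{f=1\}$ into $\{f=c^2\}$, and inversion maps $\{f=c^2\}$ into $\{f=c^{-2}\}$. These three sets are disjoint because $p$ is odd. So $\mu(\{f=1\})\le1/3$, that is, $\ell(y)\ge2/3$.

Next let $u,v\in L$, with abelian normal closures $A$ and $B$. Since $[A,B]\le A\cap B\le Z(AB)$, the group $AB$ has class at most $2$. Hence, for $t\in G$ and integers $i,j$,
\[
[(u^iv^j)^t,\,u^iv^j]=e_t^{\,ij},\qquad\text{where } e_t=[u^t,v]\,[v^t,u].
\]
The case $i=j=1$ shows that $e_t\in V$. As $p$ is odd, $u^{-1}v^2\in L$ implies that every $e_t$ is trivial, and so that $uv^{-1}\in L$.

Now fix $g\notin L$, and suppose that $v$, $gv$ and $g^{-1}v$ all lie in $L$. Put $u=gv$. Then $u^{-1}v^2=(g^{-1}v)^v\in L$, so $g=uv^{-1}\in L$, which is false. Hence $L\cap g^{-1}L\cap gL=\emptyset$, and $\mu(L)\le2/3$.

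\smallskip
\emph{Step 3: the final contradiction.}
By Levi's theorem $G/V$ is nilpotent, and hence so is $G$. Each nontrivial Sylow subgroup is normal and so contains $V$. Thus $G$ is a $2$-group, and by Levi's theorem again $G/V$ has class at most $2$. It follows that $[x,y,z]$ lies in $V\cong\FF_2$ and is a homomorphism in each variable. So it induces a trilinear form $T$ on the $\FF_2$-vector space $G/\langle g^2:g\in G\rangle$, with $T(x,x,z)=0$ and $T(x,y,z)=T(y,x,z)$.

Put $q_x(y)=T(x,y,y)$, and choose vectors $a,b$ with $q_a(b)=1$. Then $q_{a+b}(b)=1$, and
\[
q_b(a+b)+q_b(a)=T(b,a,b)=1.
\]
So $q_a$, $q_b$ and $q_{a+b}$ are all nonzero. The linear map $x\mapsto q_x$ therefore has rank at least $2$, and $q_x\ne0$ with probability at least $3/4$.

A nonzero quadratic form over $\FF_2$ is nonzero on at least a quarter of all vectors. Indeed, if it contains a monomial $y_iy_j$ with $i\ne j$, then it remains a nonzero function of $(y_i,y_j)$ however the other coordinates are fixed. Otherwise it is a nonzero linear function. Hence $\eps\ge\frac34\cdot\frac14=\frac3{16}$, a contradiction. This proves Theorem \ref{thm:sharp}.\qed

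\end{document}
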